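\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\lis{\operatorname{lis}}
\def\lds{\operatorname{lds}}
\def\word{\operatorname{word}}
\def\op{\operatorname{op}}
\def\cl{\operatorname{cl}}
\def\cB{\mathcal{B}}
\def\KPR{\textsf{KPR}}
\def\sqgl{\sqrt{\mathfrak{gl}_n}}
\def\quand{\quad\text{and}\quad}

\begin{document}
\title{$K$-Knuth equivalence and square root crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two words, each factored into $n$ increasing subwords, are $K$-Knuth equivalent if and only if they are connected by explicit one-letter moves involving two adjacent factors. No further factors are ever needed. We deduce that $K$-Knuth classes are exactly the connected components of normal square root crystals, once the rank exceeds the length of a longest decreasing subsequence. This identifies the product and coproduct of the $K$-Knuth bialgebra with tensor product and branching of crystals. It also gives a polynomial-time test for unique rectification targets with a bounded number of rows or columns, and a quadratic bound on the lengths of the words needed to derive an equivalence.
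\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\emph{$K$-Knuth equivalence} is the congruence $\sim$ on words in the positive integers generated by
\begin{equation}\label{kk-eq}
bac\sim bca,\qquad acb\sim cab,\qquad aba\sim bab,\qquad a\sim aa\qquad\text{for $a<b<c$}.
\end{equation}
Buch and Samuel \cite{BS} introduced this relation and showed that it governs the jeu de taquin of Thomas and Yong \cite{TY} for increasing tableaux. Its classes index a basis of the $K$-theoretic Poirier--Reutenauer bialgebra $\KPR$ of Patrias and Pylyavskyy \cite{PP}.

Ordinary Knuth classes have two standard descriptions. Each one contains exactly one tableau, and the increasing factorizations of the words in each one form a connected $\mathfrak{gl}_n$-crystal (see, e.g., \cite{vL}). The first description fails for \eqref{kk-eq}, since a class may contain many increasing tableaux, and this has left the classes poorly understood. Marberg \cite[Example 6.5]{M} asks for an irredundant indexing of the classes in terms of which the product and coproduct can be described. Patrias and Pylyavskyy ask for a characterization of, or an efficient test for, the \emph{unique rectification targets}, meaning the tableaux that are alone in their class; see \cite[Problem 1]{G}. Gaetz et al.\ \cite{G} found several families of such tableaux, along with an algorithm that computes all classes on a given alphabet at once.

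The purpose of this article is to show that the second description does extend to $K$-theory. An \emph{array with $n$ rows} is a tuple $A=(A_1,\dots,A_n)$ of finite sets of positive integers. We identify each set with the increasing word listing its elements, and let $\word(A)=A_n\cdots A_2A_1$. A \emph{toggle} adds one letter to, or removes one letter from, a single row. It is subject to a condition involving that row and one adjacent row; see Definition~\ref{toggle-def}. Our main result is the following.

\begin{theorem}\label{main-thm}
Two arrays with $n$ rows have $K$-Knuth equivalent words if and only if they are connected by a sequence of toggles of arrays with $n$ rows.
\end{theorem}

A derivation using \eqref{kk-eq} may pass through words with arbitrarily many increasing factors, and one would expect to need extra rows to imitate it. The content of the theorem is that none are needed, even when $n$ is as small as possible.

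Among the toggles are the operators of the \emph{square root crystals}, or $\sqgl$-crystals, of Yu \cite{Yu} and Marberg and Tong \cite{MT}. Marberg, Tong, and Yu \cite{MTY} related these operators to Hecke insertion \cite{BKSTY} and computed the characters of normal square root crystals; for more recent work, see \cite{MS}. Unlike in the classical case, a connected normal square root crystal can have several highest weight elements. Our second theorem says which ones occur together. For a $K$-Knuth class $C$, write $\cB_n(C)$ for the set of arrays with $n$ rows whose words are in $C$. Let $\lds(C)$ be the common length of the longest strictly decreasing subsequences of the words in $C$.

\begin{theorem}\label{crystal-thm}
If $n>\lds(C)$ then $\cB_n(C)$ is a connected $\sqgl$-crystal. Its highest weight elements are the increasing tableaux in $C$.
\end{theorem}

The hypothesis cannot be weakened to $n\geq\lds(C)$. It follows that the product and coproduct of $K$-Knuth classes are given by tensor product and branching of crystals (Corollary~\ref{bialg-cor}). We also obtain a test for unique rectification targets that runs in polynomial time if the tableau has boundedly many rows, or boundedly many columns, or fills all but boundedly many cells of its bounding rectangle (Corollary~\ref{urt-cor}). Finally, we reduce the cubic bound of \cite[\S4]{G} on the lengths of intermediate words to a quadratic one (Corollary~\ref{length-cor}).

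These results do not settle the problems above in full. The indexing by crystals is structural: we obtain a normal form only for classes with $\lds(C)\leq2$, and we do not know whether equivalence or unique rectification can be decided in polynomial time in general.

After some preliminaries in Section~\ref{prelim-sect}, we study toggles on two and three rows in Section~\ref{toggle-sect}. The two theorems are proved in Section~\ref{proof-sect}, and Section~\ref{app-sect} contains the applications.

\section{Preliminaries}\label{prelim-sect}

Intervals such as $[s,q)$ or $(q,t]$ always denote sets of integers. For a set $R$ and a letter $x$, we abbreviate $R+x=R\cup\{x\}$ and $R-x=R\setminus\{x\}$.

\subsection{Words}

Write $\lis(w)$ and $\lds(w)$ for the lengths of the longest strictly increasing and strictly decreasing subsequences of a word $w$. Let $w\cap I$ be the subword formed by the letters in $I$. The following is well known \cite{BS,TY} and can be checked directly from \eqref{kk-eq}.

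\begin{lemma}\label{inv-lem}
If $v\sim w$ then $v$ and $w$ have the same set of letters, $\lis(v)=\lis(w)$, $\lds(v)=\lds(w)$, and $v\cap I\sim w\cap I$ for every interval $I$.
\end{lemma}

The relations \eqref{kk-eq} are preserved if we reverse all words and also reverse the order of the alphabet. On arrays, this operation reverses the order of the rows. We refer to it as \emph{duality}.

\begin{lemma}\label{knuth-lem}
Let $P=p_1\cdots p_k$ and $Q=q_1\cdots q_l$ and $Y$ be increasing words.
\begin{enumerate}
\item[(a)] If $k\leq l$, if $p_i<q_{l-k+i}$ for all $i\leq k$, and if $Y$ lies above every letter of $Q$, then $QYP\sim QPY$.
\item[(b)] If $l\leq k$, if $p_i<q_i$ for all $i\leq l$, and if $Y$ lies below every letter of $P$, then $QYP\sim YQP$.
\end{enumerate}
Both equivalences use only the first two relations in \eqref{kk-eq}.
\end{lemma}

\begin{proof}
In $QYP$, use the relation $bca\sim bac$ to move $p_1,p_2,\dots,p_k$ in turn to the left, until each $p_i$ directly follows $q_{l-k+i}$. The result has the form $ZY$ where $Z$ does not depend on $Y$. Taking $Y$ to be empty shows that $Z\sim QP$. This proves (a), and (b) is dual.
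\end{proof}

\subsection{Arrays and crystals}

For arrays we write $A\sim B$ to mean $\word(A)\sim\word(B)$. An array with $n$ rows has $\lds(\word(A))\leq n$.

Fix a row index $i$ and let $(P,Q)=(A_i,A_{i+1})$. The \emph{bracket word} of this pair is formed by reading the letters of $P\cup Q$ in increasing order and writing
\[
\texttt{((}\ \text{ for a letter of }P\setminus Q,\qquad
\texttt{)(}\ \text{ for a letter of }P\cap Q,\qquad
\texttt{))}\ \text{ for a letter of }Q\setminus P.
\]
Brackets are matched in the usual way. Let $\op_i(<q)$ be the number of unmatched opening brackets in the word formed from the letters less than $q$ alone. Likewise, let $\cl_i(>q)$ and $\cl_i(\geq q)$ count the unmatched closing brackets in the words formed from the indicated letters alone. We omit $i$ when there is only one pair of rows in view. Comparing the numbers of brackets of each kind shows that
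\begin{equation}\label{ballot-eq}
\begin{aligned}
\cl(>q)\leq1&\quad\text{if and only if}\quad|Q\cap(q,t]|\leq|P\cap(q,t]|\text{ for all }t>q,\\
\op(<q)\leq1&\quad\text{if and only if}\quad|P\cap[s,q)|\leq|Q\cap[s,q)|\text{ for all }s<q.
\end{aligned}
\end{equation}
Similarly, the whole bracket word has no unmatched closing bracket if and only if, for each $j\leq|Q|$, the $j$th letter of $P$ exists and is less than the $j$th letter of $Q$.

The \emph{lowering operator} $f_i$ changes the first unmatched opening bracket to a closing bracket. This either adds a letter of $P$ to $Q$, or removes a letter of $P\cap Q$ from $P$. The \emph{raising operator} $e_i$ is the inverse operation, which changes the last unmatched closing bracket. Each operator is undefined if the relevant bracket does not exist. A pair $\{A,f_i(A)\}$ is a \emph{crystal edge}, and two arrays are \emph{crystal connected} if a path of such edges joins them.

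An array is \emph{highest weight} if no $e_i$ is defined on it. This happens precisely when its rows are the rows of an increasing tableau, followed by empty rows. The number of nonempty rows is then $\lds(\word(A))$. An array is \emph{lowest weight} if no $f_i$ is defined on it. In this case each letter in row $i<n$ is less than some letter in row $i+1$, so
\begin{equation}\label{lowest-eq}
\text{each letter in row $i$ ends a decreasing subsequence that meets rows $n,n-1,\dots,i$.}
\end{equation}

\begin{lemma}\label{basic-lem}
Let $(P,Q)=(A_i,A_{i+1})$ as above.
\begin{enumerate}
\item[(a)] The operator $f_i$ adds $q$ to $Q$ if and only if $q\in P\setminus Q$, $\op_i(<q)=0$, and $\cl_i(>q)\leq1$. It removes $q$ from $P$ if and only if $q\in P\cap Q$, $\op_i(<q)\leq1$, and $\cl_i(>q)=0$.
\item[(b)] Suppose $\op_i(<r)>\cl_i(\geq r)$. Then $f_i$ changes a letter less than $r$, in a way that depends only on the letters less than $r$, and decreases $\op_i(<r)$ by one. It adds a letter to $Q$ if $\op_i(<r)$ is even, and removes a letter from $P$ otherwise.
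\item[(c)] Every array is crystal connected to a highest weight array and to a lowest weight array.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first claim in (b) restate the definition. For the parity claim, consider the brackets of the letters less than $r$, from the first unmatched opening bracket onward. Their number has the same parity as $\op_i(<r)$, and it is even exactly when that bracket is the first of the two belonging to its letter.

Dually, if there are $k>0$ unmatched closing brackets, then $e_i^k$ adds $\lfloor k/2\rfloor$ letters to $A_i$ and removes $\lceil k/2\rceil$ letters from $A_{i+1}$. This decreases $\sum_j j|A_j|$, so repeating such steps leads to a highest weight array. The other half of (c) is dual.
\end{proof}

If the letters of $A$ are $x_1<\dots<x_m$ and $S_j=\{i:x_j\in A_i\}$, then identifying $A$ with $S_m\otimes\cdots\otimes S_1$ turns our operators into those of the $m$th tensor power of the standard $\sqgl$-crystal of \cite{MT,MTY}. The \emph{normal} $\sqgl$-crystals are the disjoint unions of connected components of these tensor powers. Let $g_n(\lambda)$ be the number of semistandard set-valued tableaux of shape $\lambda$ with entries in $[1,n]$. The following is the character formula \cite[Theorem 1.1]{MTY} with every variable set to $1$. We use it only in Corollary~\ref{urt-cor}.

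\begin{theorem}[Marberg, Tong, and Yu \cite{MTY}]\label{mty-thm}
A finite set of arrays with $n$ rows that is closed under all $e_i$ and $f_i$ has size $\sum_T g_n(\operatorname{shape}(T))$, where $T$ ranges over the increasing tableaux in the set.
\end{theorem}

\section{Toggles}\label{toggle-sect}

The \emph{predecessor} and \emph{successor} of $q$ in a pair of rows $(P,Q)$ are the largest letter of $P\cup Q$ below $q$ and the smallest letter of $P\cup Q$ above $q$.

\begin{definition}\label{toggle-def}
Let $(P,Q)=(A_i,A_{i+1})$ be adjacent rows of an array.
\begin{itemize}
\item Suppose $q\in P$, that $\cl_i(>q)\leq1$, and that $q$ has no predecessor or its predecessor is not in $P$. The \emph{lower toggle} at $q$ adds $q$ to $Q$ if it is absent, and removes it otherwise.
\item Suppose $q\in Q$, that $\op_i(<q)\leq1$, and that $q$ has no successor or its successor is not in $Q$. The \emph{upper toggle} at $q$ adds $q$ to $P$ if it is absent, and removes it otherwise.
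\end{itemize}
Write $A\approx B$ if two arrays with the same number of rows are connected by toggles.
\end{definition}

Toggles are involutions, and duality exchanges the two kinds. By Lemma~\ref{basic-lem}(a), the crystal edges are the lower toggles with $\op_i(<q)=0$ together with the upper toggles with $\cl_i(>q)=0$. Repeated use of $f_i$ turns $(R,\varnothing)$ into $(\varnothing,R)$, so empty rows can be moved freely along crystal edges.

\begin{example}\label{sharp-ex}
The tableaux $(124,3)$ and $(124,34)$ differ by a lower toggle at $4$. Both are highest weight, and the components for $n=2$ are paths with one highest weight element each. These tableaux are therefore not crystal connected when $n=2$.
\end{example}

\subsection{Two rows}

\begin{proposition}\label{sound-prop}
If $A\approx B$ then $A\sim B$.
\end{proposition}

\begin{proof}
By duality it suffices to consider a lower toggle at $q$. Write $P=UqU'$ and $Q-q=VV'$, where $U$ and $V$ consist of the letters below $q$. Let $W=V'qU'$. We prove by induction on $k=|V'|$ that
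\begin{equation}\label{sound-eq}
qW\sim W\qquad\text{and}\qquad VqV'UqU'\sim VV'UqU'.
\end{equation}

We begin with the first claim. If $\cl(>q)=0$ then $W\sim qV'U'$ by Lemma~\ref{knuth-lem}(b), so $qW\sim W$. Otherwise, let $t$ be the letter carrying the one unmatched closing bracket among the letters above $q$. Then $t\in U'\cap V'$, we have $\cl(>t)\leq1$, and the brackets of the letters strictly between $q$ and $t$ are matched among themselves. If there are no such letters, then $V'=tV''$ and $U'=tU''$, and Lemma~\ref{knuth-lem}(a) and induction give
\[
qW\sim qtq\,V''tU''\sim tq\,tV''tU''\sim tq\,V''tU''\sim W.
\]
If there are such letters, then the largest one is not in $P$. A lower toggle at $t$ then deletes $t$ from the factor $V'$ in both $qW$ and $W$. By induction these toggles preserve the two classes, and the resulting words are equivalent to each other.

For the second claim, Lemma~\ref{knuth-lem}(b) gives $V'UqU'\sim UW$, so we must show that $VqUW\sim VUW$. This is clear if $U$ is empty. Otherwise write $U=U_0c$, and note that the last letter $p$ of $V$ has $c<p<q$. Using Lemma~\ref{knuth-lem}(b) three times, we get
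\[
pqUq\sim pU_0\,qcq\sim pU_0\,cqc\sim U_0\,pcqc\sim U_0\,pqcc\sim U_0\,pcq\sim pUq.
\]
Therefore $VqUW\sim VqUqW\sim VUqW\sim VUW$.
\end{proof}

\begin{proposition}\label{two-prop}
If two arrays with two rows have $K$-Knuth equivalent words, then they are connected by crystal edges and lower toggles.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic-lem}(c) and Proposition~\ref{sound-prop} we may assume that the arrays $A=(P,Q)$ and $\tilde A=(\tilde P,\tilde Q)$ are highest weight. Then $|P\cap[1,t]|=\lis(\word(A)\cap[1,t])$ for all $t$, so $P=\tilde P$ by Lemma~\ref{inv-lem}. Suppose $Q\neq\tilde Q$, and let $q$ be the least letter in just one of these sets, say $q\in Q$. Since $q$ occurs in $\tilde A$, we have $q\in P$. We claim that the lower toggle at $q$ applies to $A$.

If $q$ had a predecessor $m\in P$, then the restrictions of $\word(A)$ and $\word(\tilde A)$ to $[m,q]$ would have $\lds$ equal to $2$ and $1$, respectively. This is impossible.

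Next suppose that $|Q\cap(q,t]|>|P\cap(q,t]|$ for some $t$. Let $L$ be the common value of $\lis$ on the restrictions of the two words to $(q,t]$, so that $L\geq1+|P\cap(q,t]|$. On $[q,t]$ the value of $\lis$ is $L+1$ for $A$, since $q\in Q$. It is $L$ for $\tilde A$, since there an increasing subsequence starting with $q$ must lie in $P$. This is again impossible, so the claim holds by \eqref{ballot-eq}.

Removing $q$ from $Q$ leaves a highest weight array that is closer to $\tilde A$, and the result follows by induction.
\end{proof}

The proof shows that each class with $\lds(C)\leq2$ contains exactly one increasing tableau from which no letter can be removed by a lower toggle.

\subsection{Three rows}

The next two lemmas show that a letter in the third row can make up for the failure of a toggle condition in the first two rows.

\begin{lemma}\label{w-lem}
Let $A=(S_1,S_2,S_3)$ and suppose $m<p<q$ are letters with $m,q\in S_1$, $q\notin S_2$, and $p=\max(S_3)$. Assume that $S_1\cup S_2$ has no letter strictly between $m$ and $q$, and that $\cl_1(>q)\leq1$. Then $A\approx A^+:=(S_1,S_2+q,S_3)$. If in addition $S_2$ has no letter below $q$, then $A$ and $A^+$ are crystal connected.
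\end{lemma}

\begin{proof}
We first apply the same lowering operators to $A$ and $A^+$, using Lemma~\ref{basic-lem}(b) to see that they have the same effect on both. If $m\notin S_2$ then $\cl_1(\geq m)=0$ and $\cl_1(>m)\leq1$ in both arrays. We may then apply $f_1$ until $\op_1(<m)=0$, and once more to add $m$ to $S_2$. So assume $m\in S_1\cap S_2$.

Both arrays now have $\cl_1(\geq m)=1$ and $\cl_2(\geq q)=0$. Alternately apply $f_1$ until $\op_1(<m)\leq1$, and $f_2$ until $\op_2(<q)\leq1$. In rows $2$ and $3$ the opening brackets of $m$ are matched, because $p\in S_3\setminus S_2$. Hence only letters below $m$ change and the hypotheses of the first assertion persist. Each nonempty run of $f_2$'s ends by adding a letter to $S_3$, and $S_3$ never shrinks, so the process terminates. We may therefore assume that
\begin{equation}\label{norm-eq}
m\in S_1\cap S_2,\qquad\op_1(<m)\leq1,\qquad\op_2(<q)\leq1.
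\end{equation}
The following toggles then lead from $A$ to $A^+$:
\begin{center}
\begin{tabular}{clll}
1. & remove $m$ from $S_1$ & upper toggle & rows $1,2$\\
2. & add $q$ to $S_2$ & lower toggle & rows $1,2$\\
3. & add $q$ to $S_3$ & lower toggle & rows $2,3$\\
4. & remove $q$ from $S_2$ & upper toggle & rows $2,3$\\
5. & add $m$ to $S_1$ & upper toggle & rows $1,2$\\
6. & add $q$ to $S_2$ & upper toggle & rows $2,3$\\
7. & remove $q$ from $S_3$ & lower toggle & rows $2,3$.
\end{tabular}
\end{center}
Steps 1 and 5 are crystal edges since $\cl_1(>m)=0$ when $q\notin S_2$. Step 2 is a crystal edge since $\op_1(<q)=0$ after step 1, and steps 4 and 6 are crystal edges since $\cl_2(>q)=0$. Steps 3 and 7 are allowed since the predecessor of $q$ in rows $2$ and $3$ is $p\notin S_2$. They are crystal edges if $\op_2(<q)=0$.

Finally, suppose that $S_2$ initially has no letter below $q$. The first run of $f_1$'s then leaves $m=\min(S_1)$. We may now apply $f_2$ until $\op_2(<q)=0$ without disturbing the condition $\op_1(<m)=0$, after which all seven steps are crystal edges.
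\end{proof}

\begin{lemma}\label{v-lem}
Let $A=(S_1,S_2,S_3)$ and $A^+=(S_1,S_2+y,S_3)$, where $y=\max(S_3)\notin S_2$. Suppose $S_2$ has a largest letter $p$ below $y$, that $p\notin S_1$, and that $\cl_1(>p)\leq1$ in $A^+$. Then $A\approx A^+$.
\end{lemma}

\begin{proof}
By \eqref{ballot-eq}, there is a least letter $c\in S_1$ above $p$, and $c\leq y$. Moreover $\cl_1(>c)\leq1$ in $A$, and the predecessor of $c$ in rows $1$ and $2$ is $p$. Hence a lower toggle gives $A\approx A':=(S_1,S_2+c,S_3)$. If $c=y$ then we are done, so assume $c<y$.

The arrays $A'$ and $A^+$ agree on the letters below $c$. If $r=|S_3\cap[c,y)|$, then $\cl_2(\geq c)$ is $2r$ in $A'$ and $2r+1$ in $A^+$. Apply $f_2$ to both arrays until $\op_2(<c)\leq2r+1$. By Lemma~\ref{basic-lem}(b) this has the same effect on each. The letter $p$ stays in $S_2$: as the largest letter of $S_2$ below $c$, it could only be removed at a moment when $\op_2(<c)=1$.

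The lower toggle at $c$ is therefore still available in the lowered version of $A'$, and we use it to remove $c$ from the second row. The resulting array has $\op_2(<y)\leq1$, and no letter of its third row exceeds $y$. An upper toggle in rows $2$ and $3$ now adds $y$ to the second row, which gives the lowered version of $A^+$.
\end{proof}

\begin{example}
The tableaux $(13,2,4)$ and $(13,24,4)$ are joined by the path
\[
(13,2,4)\approx(13,23,4)\approx(13,23,24)\approx(13,2,24)\approx(13,24,24)\approx(13,24,4).
\]
\end{example}

\section{Connected components}\label{proof-sect}

The plan is to show that $\approx$ is compatible with inserting a letter. The reduction of $K$-Knuth equivalence to insertion and a few short relations follows the idea behind the algorithm in \cite[\S3]{G}.

\subsection{Row insertion}

To \emph{insert} a letter $z$ into a set $R$, proceed as follows. If $R$ has no letter above $z$, then let $R'=R+z$, with no output. Otherwise the \emph{output} is the least letter $y\in R$ above $z$, and
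\[
R'=\begin{cases}R&\text{if }z\in R,\\ R+z-y&\text{if }z\notin R.\end{cases}
\]
This is a simplified form of Hecke insertion \cite{BKSTY} that ignores all other rows.

We have $Rz\sim R'$ when there is no output, and $Rz\sim yR'$ otherwise. To see the latter, write $R=UyV$, so that $Rz\sim UyzV$ by Lemma~\ref{knuth-lem}(a). If $z\notin R$, then $Uyz\sim yUz$ by Lemma~\ref{knuth-lem}(b). If $U=U_0z$, then $U_0zyz\sim U_0yzy\sim yU_0zy$.

Suppose $A$ has $n$ rows and $\lds(\word(A)z)\leq n$. Define $A*z$ by inserting $z$ into $A_1$, the output into $A_2$, and so on until there is no output. This stops within $n$ rows, since the successive outputs, read backwards and followed by $z$, form a decreasing subsequence of $\word(A)z$. It holds that $\word(A*z)\sim\word(A)z$.

\begin{lemma}\label{key-lem}
Let $A$ and $\tilde A$ be arrays with two rows that differ by a lower toggle or a crystal edge. Insert a letter $z$ into the first row of each and the output, if any, into the second row. Call the results $B$ and $\tilde B$. Then one of the following holds:
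\begin{enumerate}
\item[(a)] Neither second row has an output, and $B\approx\tilde B$.
\item[(b)] Both second rows have the same output $y'$, and $(B_1,B_2,S)\approx(\tilde B_1,\tilde B_2,S)$ for every finite set $S$ with $\max(S)=y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second row of $A$ has an output if and only if $\lds(\word(A)z)=3$. The output is then the least $t$ with $\lds(\word(A)z\cap[1,t])=3$. By Lemma~\ref{inv-lem} the two outputs agree. If there are none, then $B\sim\tilde B$ and Proposition~\ref{two-prop} gives (a). Assume from now on that $y'$ exists, and fix a third row $S$ with $\max(S)=y'$. We leave this row out of the notation.

\medskip\noindent\emph{Lower toggles.}
Let $A=(P,Q)$ and $\tilde A=(P,Q+q)$ with $q\notin Q$. The two first rows have the same output $y$, and $B_1=\tilde B_1$.
\begin{itemize}
\item Suppose $y>q$. Since $q\in P$, we have $z\geq q$. The letters below $q$ do not change, $q\in B_1$, and $\tilde B_2=B_2+q$. We always have $|B_1\cap(q,t]|\geq|P\cap(q,t]|$. The number $|B_2\cap(q,t]|$ exceeds $|Q\cap(q,t]|$ only if $y\notin Q$ and $y\leq t<y'$, and then only by one. In that case
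\[|Q\cap(q,t]|=|Q\cap(q,y)|\leq|P\cap(q,y)|<|P\cap(q,t]|.\]
By \eqref{ballot-eq}, the lower toggle at $q$ joins $B$ and $\tilde B$.

\item Suppose $y=q$. Then $B_2=Q+q-y'$ and $\tilde B_2=Q+q$. If $z\notin P$ then $q\notin B_1$, and Lemma~\ref{v-lem} applies with $p=q$. If $z\in P$ then $B_1=P$, and $q$ has a predecessor $p\in Q\setminus P$. Lower toggles at $q$ turn $B$ and $\tilde B$ into $(P,Q-y')$ and $(P,Q)$, and Lemma~\ref{v-lem} applies to these with the letter $p$.

\item Suppose $y<q$. The predecessor $p$ of $q$ in $A$ is in $Q\setminus P$, so $y<y'\leq p$. The letters $\geq q$ do not change, and $\tilde B_2=B_2+q$. Let $m$ be the predecessor of $q$ in $B$. If $m\notin B_1$, then the lower toggle at $q$ joins $B$ and $\tilde B$. Otherwise $p$ has been removed from $Q$, so $m<p=y'<q$ and Lemma~\ref{w-lem} applies.
\end{itemize}

\noindent\emph{The remaining crystal edges.}
Let $A=(P,Q)$ and $\tilde A=(P+q,Q)$, where $q\in Q\setminus P$ and $\op(<q)\leq1$ and $\cl(>q)=0$. Let $u$ be the successor of $q$, if there is one, so that $u\in P\setminus Q$. We will use the following observation twice:
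\begin{equation}\label{succ-eq}
\text{if $y'$ is the least letter of $Q$ above $u$, then $u$ has no successor in $(P,Q-y')$ that is in $Q-y'$.}
\end{equation}
This is clear if $P$ meets $(u,y']$. Otherwise the brackets of $u$ and $y'$ cancel, so $\cl(>y')=0$ and the successor of $y'$, if any, is not in $Q$.
\begin{itemize}
\item Suppose $z>q$. The letters $\leq q$ do not change, so $B$ and $\tilde B$ differ only in whether $q$ is in the first row. The successor of $q$ in $B$ is $\min\{z,u\}$, which is not in $B_2$. Hence the upper toggle at $q$ joins $B$ and $\tilde B$.

\item Suppose $z=q$. Both first rows output $u$, so $B=(P+q-u,\ Q+u-y')$ and $\tilde B=(P+q,\ Q+u-y')$. Here $\op(<u)=1$, so by \eqref{succ-eq} the upper toggle at $u$ joins these arrays.

\item Suppose $z<q$ and $P$ meets $(z,q)$. Both first rows have the same output $y<q$. We always have $|B_1\cap[s,q)|\leq|P\cap[s,q)|$. If $y\in Q$ then $B_2=Q$. If $y\notin Q$, then $y'<q$ by \eqref{ballot-eq}, and $|B_2\cap[s,q)|$ differs from $|Q\cap[s,q)|$ only for $y<s\leq y'$. For such $s$,
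\[|B_1\cap[s,q)|\leq|P\cap[y,q)|-1\leq|Q\cap[y,q)|-1=|B_2\cap[s,q)|.\]
Thus $\op(<q)\leq1$ in $B$. The letters $\geq q$ do not change, so the upper toggle at $q$ joins $B$ and $\tilde B$.

\item Suppose $z<q$ and $P$ does not meet $(z,q)$. The first rows of $A$ and $\tilde A$ output $u$ and $q$, respectively. Let $P_0=P+z$. If $z\notin P$ then $\tilde B=(P_0,Q)$, and if $z\in P$ then $\tilde B=\tilde A\approx A=(P_0,Q)$.

If $z\in P$ then $B=(P_0,\ Q+u-y')$. If $z\notin P$ then $B=(P_0-u,\ Q+u-y')$, and an upper toggle at $u$ adds $u$ to the first row. This toggle is allowed by \eqref{succ-eq} and because
\[|P_0\cap[s,u)|\leq|P\cap[s,q)|+1\leq|Q\cap[s,q)|+1=|Q\cap[s,u)|\qquad\text{for }s\leq q.\]
In both cases, then, $B\approx(P_0,\ Q+u-y')$. In this array the predecessor of $u$ is $q\notin P_0$, and $\cl(>u)\leq1$ follows from \eqref{ballot-eq} since $y'$ is the least letter of $Q$ above $u$. A lower toggle at $u$ gives $B\approx(P_0,Q-y')$. Lemma~\ref{v-lem} with $p=q$ now gives $B\approx(P_0,Q)\approx\tilde B$.\qedhere
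\end{itemize}
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
One direction is Proposition~\ref{sound-prop}. We prove the other by induction on $n$. The case $n=1$ is trivial and the case $n=2$ is Proposition~\ref{two-prop}, so let $n\geq3$.

We first claim that for arrays with $n$ rows,
\begin{equation}\label{cong-eq}
A\approx\tilde A\quand\lds(\word(A)z)\leq n\qquad\text{imply}\qquad A*z\approx\tilde A*z.
\end{equation}
By Proposition~\ref{two-prop} we may assume that $A$ and $\tilde A$ differ by a lower toggle or a crystal edge in rows $i$ and $i+1$. The two insertions agree above row $i$, and there is nothing to prove if they stop there. Otherwise Lemma~\ref{key-lem} applies to rows $i$ and $i+1$, and in case (a) we are done.

In case (b), the same letter $y'$ is inserted into the same array $D=(A_{i+2},\dots,A_n)$, which has $k=n-i-1$ rows. Since $D*y'$ has $k$ rows, we have $\lds(\word(D)y')\leq k$. Choose a lowest weight array $D'\approx D$. By \eqref{lowest-eq}, no letter of $D'_1$ exceeds $y'$. Hence $E=(D'_1+y',D'_2,\dots,D'_k)$ satisfies $E\sim D*y'$, and so $E\approx D*y'$ by induction. Replace the last $k$ rows of both $A*z$ and $\tilde A*z$ by $E$. Then Lemma~\ref{key-lem}(b) with $S=E_1$ joins the two arrays, which proves \eqref{cong-eq}.

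For a word $w=w_1\cdots w_l$ with $\lds(w)\leq n$, let $\Phi(w)=(\varnothing,\dots,\varnothing)*w_1*\cdots*w_l$. We next show that
\begin{equation}\label{phi-eq}
v\sim w\qquad\text{implies}\qquad\Phi(v)\approx\Phi(w).
\end{equation}
By \eqref{cong-eq}, it suffices to check that $A*x\approx A*\tilde x$ when $x\sim\tilde x$ is one of the relations \eqref{kk-eq} and $\lds(\word(A)x)\leq n$. Here the letters of $x$ and $\tilde x$ are inserted from left to right. By \eqref{cong-eq} again, we may take $A$ to be lowest weight. As $\lds(x)\leq2$, a decreasing subsequence of length three in $A_2A_1x$ would have to start in $A_2A_1$. By \eqref{lowest-eq} it would then extend to one of length $n+1$ in $\word(A)x$. Hence $\lds(A_2A_1x)\leq2$, and the same holds for $\tilde x$. Both insertions therefore change only the first two rows, and they leave equivalent arrays in those rows. Proposition~\ref{two-prop} now gives \eqref{phi-eq}.

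Finally, we check that $\Phi(\word(A))\approx A$. Suppose that $\Phi(A_n\cdots A_{k+1})\approx(\varnothing,\dots,\varnothing,A_{k+1},\dots,A_n)$ for some $k\geq1$, as is true for $k=n$. Inserting the increasing word $A_k$ into the array on the right just places it in the empty first row. We can then move this row down to position $k$, past the other empty rows. By \eqref{cong-eq} our supposition holds with $k$ replaced by $k-1$, and the case $k=0$ is what we want.

If $A\sim B$, it follows that $A\approx\Phi(\word(A))\approx\Phi(\word(B))\approx B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crystal-thm}]
The set $\cB_n(C)$ is closed under the crystal operators by Proposition~\ref{sound-prop}, and its highest weight elements are the increasing tableaux in $C$. It is nonempty since it contains $\Phi(w)$ for $w\in C$, with $\Phi$ defined by repeated insertion as above. By Lemma~\ref{basic-lem}(c), it remains to connect any two of these tableaux. Each has $\lds(C)\leq n-1$ nonempty rows, so Theorem~\ref{main-thm} joins them by toggles in the first $n-1$ rows. It therefore suffices to realize a toggle by crystal edges when one empty row is available.

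By duality, we need only treat a lower toggle at $q$ that exchanges $(P,Q)$ and $(P,Q+q)$, where $q\notin Q$. This is already a crystal edge if $P$ has no letter below $q$. Otherwise let $m$ be the largest such letter, and let $p\in Q\setminus P$ be the predecessor of $q$, so that $m<p<q$. Move the empty row to just below $Q$, and number these three rows $1,2,3$. Repeated use of $f_2$ transfers the letters of $Q$ below $q$ to the third row, in both arrays. The results are crystal connected by the last assertion of Lemma~\ref{w-lem}.
\end{proof}

Example~\ref{sharp-ex} shows that $\cB_n(C)$ can be disconnected when $n=\lds(C)$.

\section{Applications}\label{app-sect}

\subsection{Products and coproducts}

For a $K$-Knuth class $C$ of words with letters in $[1,m]$, let $\kappa_C^m$ be the formal sum of the pairs $[w,m]$ with $w\in C$. These elements are a basis of the bialgebra $\mathbf{K}^{(\sim)}$ of \cite[\S5]{M}, whose product is the shifted shuffle and whose coproduct is deconcatenation. The product of $\KPR$ is the restriction of this product to the classes that use every letter of $[1,m]$.

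\begin{corollary}\label{bialg-cor}
Let $C$ and $C'$ be classes with letters in $[1,m]$ and $[1,m']$.
\begin{enumerate}
\item[(a)] If $n>\lds(C)+\lds(C')$, then the connected components of $\cB_n(C')\otimes\cB_n(C)$ are the crystals $\cB_n(D)$ for the classes $D$ that appear in $\kappa_C^m\kappa_{C'}^{m'}=\sum_D\kappa_D^{m+m'}$.
\item[(b)] If $k,l>\lds(C)$, then the connected components of $\cB_{k+l}(C)$ after the edges for $f_k$ are deleted are the products $\cB_k(V)\times\cB_l(U)$ for the pairs that appear in $\Delta(\kappa_C^m)=\sum_{(U,V)}\kappa_U^m\otimes\kappa_V^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The classes $D$ in (a) are those whose restrictions to $[1,m]$ and $(m,m+m']$ are $C$ and the shift of $C'$. The tensor product consists of the arrays with these restrictions, so it is the disjoint union of the sets $\cB_n(D)$. Each is connected by Theorem~\ref{crystal-thm}, since $\lds(D)\leq\lds(C)+\lds(C')$.

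The pairs in (b) are those with $UV\subset C$. Cutting each array after row $k$ identifies $\cB_{k+l}(C)$ with the disjoint union of the given products. Both factors of each product are connected, since $\lds(U)$ and $\lds(V)$ are at most $\lds(C)$.
\end{proof}

\subsection{Unique rectification targets}

An increasing tableau is a \emph{unique rectification target} if no other increasing tableau has a $K$-Knuth equivalent row word. By \cite{BS}, this is the same as the definition in terms of jeu de taquin. Such tableaux are the ones that give rise to Littlewood--Richardson rules in \cite{BS,PP}.

\begin{corollary}\label{urt-cor}
Let $T$ be an increasing tableau of shape $\lambda$ with $a$ rows and $b$ columns, and let $d=ab-|\lambda|$. One can decide whether $T$ is a unique rectification target in time
\[
\min\left\{(b+1)^{2a^2},\ (a+1)^{2b^2},\ (2a)^d\right\}
\]
times a polynomial in the size of $T$. For fixed $a$, one can list all increasing tableaux equivalent to $T$ in time polynomial in the size of $T$ and the length of the list.
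\end{corollary}

\begin{proof}
Let $C$ be the class of $T$. By Theorem~\ref{main-thm}, a breadth-first search that starts from $T$ and follows toggles visits exactly the arrays in $\cB_a(C)$. It takes polynomial time to find the neighbors of an array.

We have $g_a(\lambda)\leq(b+1)^{2a^2}$, because in each row of a set-valued tableau the cells containing a given value form an interval. We also have $g_a(\lambda)\leq(2a)^d$. Indeed, a column of height $a-k$ is determined by the minima of its cells and by which of the other $k$ values occur, which leaves at most $\binom ak2^k\leq(2a)^k$ choices.

Let $N$ be the smaller of these two bounds, and stop the search if it visits more than $N$ arrays. If this happens, then $C$ contains a second tableau by Theorem~\ref{mty-thm}. If not, then we have found all of $\cB_a(C)$ and can inspect it for other tableaux. The remaining bound follows because transposition preserves $K$-Knuth equivalence of tableaux \cite[\S2]{G}.

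For the last assertion, every tableau in $C$ has $a$ rows and $b$ columns by Lemma~\ref{inv-lem}. Theorem~\ref{mty-thm} then shows that $|\cB_a(C)|$ is at most $(b+1)^{2a^2}$ times the number of tableaux in $C$.
\end{proof}

\subsection{Lengths of derivations}

It is shown in \cite[\S4]{G} that equivalent tableaux with entries in $[1,m]$ can be joined by the relations \eqref{kk-eq} through words of length at most $\frac13m(m+1)(m+2)+3$.

\begin{corollary}\label{length-cor}
The row words of two equivalent increasing tableaux with $a$ rows and $b$ columns can be joined by the relations \eqref{kk-eq} through words of length at most $(a+1)b$. If all entries are in $[1,m]$, then this is at most $m(m+1)$.
\end{corollary}

\begin{proof}
Theorem~\ref{main-thm} joins the tableaux by toggles of arrays with $a$ rows. Each row of such an array is an increasing subsequence, so has at most $b$ letters, and each array has at most $ab$ letters.

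Now consider the proof of Proposition~\ref{sound-prop}. By induction on $k$, the derivation of the first claim in \eqref{sound-eq} exceeds the length of its longer side by at most $k$. The derivation of the second claim exceeds it by at most $k+1$, since apart from the recursive steps it lengthens a word only once, when passing from $VqUW$ to $VqUqW$. As $k+1\leq|Q+q|\leq b$, the result follows.
\end{proof}

The order of growth is optimal, since an increasing tableau with entries in $[1,m]$ can have $m(m+1)/2$ cells.

\begin{thebibliography}{99}

\bibitem{BKSTY} A. S. Buch, A. Kresch, M. Shimozono, H. Tamvakis, and A. Yong, Stable Grothendieck polynomials and $K$-theoretic factor sequences, \emph{Math. Ann.} \textbf{340} (2008), 359--382.

\bibitem{BS} A. S. Buch and M. J. Samuel, $K$-theory of minuscule varieties, \emph{J. Reine Angew. Math.} \textbf{719} (2016), 133--171.

\bibitem{G} C. Gaetz, M. Mastrianni, R. Patrias, H. Peck, C. Robichaux, D. Schwein, and K. Y. Tam, $K$-Knuth equivalence for increasing tableaux, \emph{Electron. J. Combin.} \textbf{23} (2016); arXiv:1409.6659.

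\bibitem{vL} M. A. A. van Leeuwen, Double crystals of binary and integral matrices, \emph{Electron. J. Combin.} \textbf{13} (2006).

\bibitem{M} E. Marberg, Linear compactness and combinatorial bialgebras, arXiv:1810.00148.

\bibitem{MS} E. Marberg and T. Scrimshaw, Square root crystals and the square root of $B(\infty)$, arXiv:2608.11009.

\bibitem{MT} E. Marberg and K. H. Tong, Crystals for set-valued decomposition tableaux, preprint (2023).

\bibitem{MTY} E. Marberg, K. H. Tong, and T. Yu, Grothendieck positivity for normal square root crystals, arXiv:2501.16640.

\bibitem{PP} R. Patrias and P. Pylyavskyy, Combinatorics of $K$-theory via a $K$-theoretic Poirier--Reutenauer bialgebra, \emph{Discrete Math.} \textbf{339} (2016), 1095--1115.

\bibitem{TY} H. Thomas and A. Yong, A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus, \emph{Algebra Number Theory} \textbf{3} (2009), 121--148.

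\bibitem{Yu} T. Yu, Set-valued tableaux rule for Lascoux polynomials, \emph{Comb. Theory} \textbf{3} (2023).

\end{thebibliography}

\end{document}
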